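\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\title{Reachability of Fair Allocations Is PSPACE-Complete for Two Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given two allocations of indivisible goods that are envy-free up to one good (EF1), can one be turned into the other by exchanging one pair of goods at a time without ever violating EF1?
This problem is known to be PSPACE-complete when the number of agents is part of the input, and NP-hard when that number is fixed.
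We prove that it is PSPACE-complete already for two agents, even if their additive utilities are written in unary and agree on all but two goods.
A shortest sequence of exchanges for two agents and $m$ goods can have length $2^{\Omega(m)}$, whereas the previous lower bound was quadratic.
For three agents with identical utilities, we show that it is PSPACE-hard to tell whether EF1 can be maintained or not even envy-freeness up to $m^{1-\varepsilon}$ goods can.
The two-agent problem also remains PSPACE-complete when goods are transferred rather than exchanged.
To show this, we prove that subset sum reconfiguration and knapsack reconfiguration are PSPACE-complete, which resolves an open problem in combinatorial reconfiguration.
\end{abstract}

\section{Introduction}

Fair division asks how a resource should be shared among agents who may disagree about the value of its parts.
For indivisible goods, a standard benchmark is \emph{envy-freeness up to one good (EF1)}: any envy that an agent has toward another must vanish once a single good is disregarded.
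Allocations with this property always exist and are easy to compute \citep{Lipton04,Budish11}.
Often, however, the goods have already been handed out, and the task is to move to a new allocation in small steps without treating anyone unfairly along the way.

\citet{Igarashi24} formalized this task as a reachability problem in which each step lets two agents exchange a pair of goods.
They proved that deciding whether one EF1 allocation can be reached from another through EF1 allocations is PSPACE-complete.
Their reduction encodes a graph by means of an unbounded number of agents with different utility functions, and they asked whether the case of two agents can be solved in polynomial time.
In this work, we determine the exact complexity of the problem for every fixed number of agents.

The strongest previous results on this question are, to our knowledge, those of \citet{Frank26}.
By a reduction from \textsc{Partition}, they showed that the problem is NP-hard for every fixed number $n\ge2$ of agents, even when all bundles have the same size.
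They also constructed two-agent instances in which quadratically many exchanges are needed.
These results leave room both for a pseudopolynomial-time algorithm and for membership in NP.
On the existential side, the same authors showed that relaxing EF1 to envy-freeness up to $k$ goods (EF$k$) for a fixed $k$ does not guarantee reachability.
\citet[Thm.~3.4]{Manurangsi26} gave such an example with envy-free endpoints and three or more agents with identical utilities.

The two-agent problem is closely tied to the reconfiguration of numerical problems.
In \textsc{Subset Sum Reconfiguration}, items are added to or deleted from a set one at a time, and the total weight must stay in a given interval.
\citet{Ito14} proved that this problem is NP-hard, and PSPACE-complete if a conflict graph on the items is added, but left its membership in NP open; \citet{Frank26} reduced it to EF1 reachability.
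\citet{Cardinal20} established PSPACE-completeness for a variant in which three items move at once, and for a variant with a sufficiently large constant number of linear constraints.
They posed the case of two constraints, \textsc{Knapsack Reconfiguration}, as an open problem.

\subsection{Our Contributions}

\begin{table}[t]
\centering\small
\begin{tabular}{c||c|c|c}
utilities & general & identical & binary \\ \hline\hline
$n=2$ & PSPACE-c.\ (Th.~\ref{thm:two}) & always reachable$^*$ & always reachable$^*$ \\ \hline
fixed $n\ge3$ & PSPACE-c.\ (Th.~\ref{thm:balanced}) & PSPACE-c.\ (Th.~\ref{thm:identical}) & in P (Prop.~\ref{prop:binary}) \\ \hline
$n$ in the input & PSPACE-c.$^*$ & PSPACE-c.\ (Th.~\ref{thm:identical}) & PSPACE-c.\ (Prop.~\ref{prop:binary})
\end{tabular}
\caption{The complexity of EF1 reachability under exchanges for $n$ agents.
Every completeness result holds with utilities written in unary.
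Starred entries are due to \citet{Igarashi24}.}
\label{tab:results}
\end{table}

We work with additive utilities in the model of \citet{Igarashi24}, which is recalled in Section~\ref{sec:prelim}.

In Section~\ref{sec:two}, we prove our main result: EF1 reachability is \emph{strongly} PSPACE-complete for two agents.
Hence it is not in NP unless $\text{NP}=\text{PSPACE}$, and it has no pseudopolynomial-time algorithm unless $\text{P}=\text{PSPACE}$.
The result holds even if the agents rank the goods in the same way and disagree on the values of only two goods, although reachability is guaranteed when they agree on all values.
We also show that the worst-case length of a shortest EF1 exchange path for two agents and $m$ goods is $2^{\Theta(m)}$.

In Section~\ref{sec:more}, we turn to three or more agents.
Here the problem is strongly PSPACE-complete even for identical utilities, and the hardness survives a drastic relaxation of fairness: in the negative instances of our reduction, not even envy-freeness up to $m^{1-\varepsilon}$ goods can be maintained.
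Two short observations on binary utilities complete the classification in Table~\ref{tab:results}.

In Appendix~\ref{app:transfers}, we show that the two-agent problem stays PSPACE-complete if transfers are allowed together with, or in place of, exchanges.
The latter case rests on a second reduction, which shows that \textsc{Subset Sum Reconfiguration}, and therefore \textsc{Knapsack Reconfiguration}, is PSPACE-complete.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents, numbered $1,\dots,n$, and a set $M$ of $m$ goods.
Agent~$i$ assigns a non-negative integer $u_i(g)$ to each good $g$, and values a \emph{bundle} $S\subseteq M$ at $u_i(S)=\sum_{g\in S}u_i(g)$.
We extend other weight functions to sets in the same way.
Utilities are \emph{identical} if all $u_i$ equal one function $u$, and \emph{binary} if all values $u_i(g)$ are $0$ or~$1$.
An \emph{allocation} $\cA=(A_1,\dots,A_n)$ splits $M$ into $n$ possibly empty bundles, and its \emph{size vector} is $(|A_1|,\dots,|A_n|)$.
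It is \emph{EF$k$} if, for all agents $i$ and $j$, some set $X\subseteq A_j$ of at most $k$ goods satisfies $u_i(A_i)\ge u_i(A_j\setminus X)$.

In an \emph{exchange}, two agents each hand one good to the other.
An \emph{EF$k$ exchange path} is a sequence of EF$k$ allocations, each obtained from its predecessor by an exchange; its \emph{length} is the number of exchanges.
The problem \textsc{EF1 Reachability} asks, given the utilities and two EF1 allocations with the same size vector, whether an EF1 exchange path joins them.
A problem is \emph{strongly} PSPACE-complete if it is PSPACE-complete even when its numbers are written in unary.

All reachability problems in this paper lie in PSPACE: a path can be guessed one step at a time in polynomial space, and $\text{NPSPACE}=\text{PSPACE}$ \citep{Savitch70}.
We therefore only prove hardness.
Our starting point is the following result.
A \emph{flip path} of a Boolean formula is a sequence of satisfying assignments in which consecutive assignments differ in one variable.

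\begin{theorem}[{\citealp[Lemma~3.6]{Gopalan09}}]\label{thm:sat}
Given a 3-CNF formula and two satisfying assignments, it is PSPACE-complete to decide whether a flip path joins them.
\end{theorem}

By deleting repeated literals and tautological clauses, we may assume that no variable occurs twice in a clause.
We write $|\varphi|$ for the number of variables of a formula $\varphi$ plus its number of literal occurrences.

\section{Two Agents}\label{sec:two}

With two agents, EF1 amounts to just two inequalities, and these must enforce all clauses of a formula.
We first show that a lower and an upper bound on a single sum can do this, and then express the two bounds through envy.

A \emph{selection instance} consists of a set $R$ of \emph{options} partitioned into $p$ non-empty \emph{groups}, a weight function $w\colon R\to\mathbb Z_{\ge0}$, and integers $0\le\alpha\le\beta$.
We write $\Delta=\beta-\alpha$.
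A \emph{selection} is a set $S\subseteq R$ with exactly one option from each group, and it is \emph{feasible} if $\alpha\le w(S)\le\beta$.
A \emph{move} replaces a selected option by another option of the same group.
A \emph{selection path} is a sequence of feasible selections, each obtained from its predecessor by a move.
We call the instance \emph{spread} if
\begin{itemize}
\item every weight is at least $2\Delta+2$,
\item the weights of options from different groups differ by at least $2\Delta+2$, and
\item $\beta\le w(R)$ and $|R|=2p+2$.
\end{itemize}

\begin{lemma}\label{lem:selection}
Given a 3-CNF formula $\varphi$ and satisfying assignments $x$ and $y$, one can construct in polynomial time a spread selection instance and feasible selections $S_x$ and $S_y$ with the following properties.
\begin{enumerate}[(a)]
\item There are $O(|\varphi|)$ options, and all numbers are bounded by a polynomial in $|\varphi|$.
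\item If a flip path joins $x$ and $y$, then a selection path joins $S_x$ and $S_y$.
\item If a selection path of length $T$ joins $S_x$ and $S_y$, then a flip path of length at most $T$ joins $x$ and $y$.
\end{enumerate}
\end{lemma}

The idea is that a move which changes the weight by exactly $\Delta$ is possible only between sums $\alpha$ and $\beta$, so such a move tests an \emph{equation}.
To change its value, a variable has to pass one such test for every clause in which it occurs.
The equation can be met only with the help of another variable that satisfies the clause.

\begin{proof}
Let $\varphi$ have variables $1,\dots,v$ and clauses $1,\dots,r$.
We first construct an instance that need not be spread, and adjust it at the end.

\medskip\noindent\textbf{Construction.}
Put $\theta=4r+1$, and for each clause $c$ put $\kappa_c=r+c$ and $\gamma_c=\theta-\kappa_c$.
Thus
\begin{equation}\label{eq:ranges}
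r<\kappa_c\le 2r<\gamma_c<\theta .
\end{equation}
Every option is labelled by a pair $(\ell,e)$, where $\ell$ is its \emph{level} and $e$ is its \emph{energy}.
For each variable~$i$, list the clauses in which it occurs as $c(i,1),\dots,c(i,d_i)$, so that it occurs negatively in the first $d_i^-$ of them and positively in the others.
The group $D_i$ consists of
\begin{itemize}
\item the \emph{rest options} $(0,0)$ and $(2d_i+1,0)$, which stand for the values $0$ and $1$, respectively;
\item the \emph{keys} $(0,\kappa_{c(i,t)})$ for $1\le t\le d_i^-$, and $(2d_i+1,\kappa_{c(i,t)})$ for $d_i^-<t\le d_i$;
\item the \emph{gate options} $(2t-1,\gamma_{c(i,t)})$ and $(2t,\gamma_{c(i,t)})$ for $1\le t\le d_i$;
\item the options $(2t,\theta)$ for $0\le t\le d_i$.
\end{itemize}
Let $L=\sum_{i=1}^v(2d_i+1)$.
One further group $D_0$ consists of the options $(\ell,0)$ and $(\ell,\theta)$ for $0\le\ell\le L+1$.
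With $K=(v+1)\theta+1$, give the option $(\ell,e)$ the weight $K\ell+e$, and set
\[
\alpha=KL+\theta,\qquad \beta=K(L+1)+\theta .
\]
The total energy of a selection lies between $0$ and $K-1$.
Hence a selection is feasible if and only if it is of one of two kinds:
\begin{itemize}
\item \emph{low}: its total level is $L$ and its total energy is at least $\theta$;
\item \emph{high}: its total level is $L+1$ and its total energy is at most $\theta$.
\end{itemize}

A \emph{configuration} is a choice of one option from each of $D_1,\dots,D_v$.
Its total level $\lambda$ satisfies $0\le\lambda\le L$.
For an assignment $z$, let $S_z$ consist of the configuration of rest options representing $z$ together with the option $(L+1-\lambda,0)$ of $D_0$.
This selection is high.

\medskip\noindent\textbf{Proof of (b).}
The \emph{completion} of a configuration of level $\lambda$ is obtained by adding the option $(L-\lambda,\theta)$ of $D_0$; it is always low.
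Note that $S_z$ is one move away from the completion of its configuration.
Each of the following changes to a configuration can be realized by a selection path between the two completions.
\begin{enumerate}[(i)]
\item \emph{Replacing an option by one of the same group and level.}
This takes a single move.
\item \emph{Replacing $(\ell,e)$ by an option $(\ell+1,e')$ of the same group, provided that the total energy $f$ of the rest of the configuration satisfies $f+e\ge\theta\ge f+e'$.}
First move in $D_0$ from $(L-\lambda,\theta)$ to $(L-\lambda,0)$, which gives a low selection.
Then make the replacement, which gives a high selection.
Finally, move in $D_0$ to $(L-\lambda-1,\theta)$.
\end{enumerate}
Since moves are reversible, it suffices to join $S_z$ to $S_{z'}$ when $z$ and $z'$ are satisfying assignments that differ only in that $z_i=0$ and $z'_i=1$.
Start from the configuration representing $z$, and use~(i) to select $(0,\theta)$ in $D_i$.
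For $t=1,\dots,d_i$, proceed as follows, where $c=c(i,t)$.

Use (ii) with $f=0$ to go from $(2t-2,\theta)$ to $(2t-1,\gamma_c)$.
As both $z$ and $z'$ satisfy clause~$c$, it contains a true literal of a variable $j\ne i$.
The group $D_j$ has a key of energy $\kappa_c$ at the level of its current rest option; select this key by~(i).
Now use (ii) with $f=\kappa_c$ to go from $(2t-1,\gamma_c)$ to $(2t,\gamma_c)$ in $D_i$.
By~(i), return $D_j$ to its rest option and select $(2t,\theta)$ in $D_i$.

After the last round, (ii) with $f=0$ leads from $(2d_i,\theta)$ to $(2d_i+1,0)$.
This is the configuration representing $z'$.

\medskip\noindent\textbf{Proof of (c).}
For a selection, let $\ell_i$ be the level of its option from $D_i$.
Since the total level of a feasible selection is $L$ or $L+1$, a move on a selection path changes $\ell_i$ by at most one.
Say that $D_i$ \emph{supports} the clause $c(i,t)$ if
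\[
t\le d_i^-\text{ and }\ell_i\le 2t-1,\qquad\text{or}\qquad t>d_i^-\text{ and }\ell_i\ge 2t .
\]
Every clause is supported in $S_x$.
We claim that this remains true along the path.

The support of $c=c(i,t)$ by $D_i$ can change only in a move that changes $\ell_i$ between $2t-1$ and $2t$.
Of the two selections involved, the one with $\ell_i=2t-1$ is low and the other is high.
Let $f$ be the total energy of their common options, including the option from $D_0$.
The only option of $D_i$ at level $2t-1$ has energy $\gamma_c$, and both options at level $2t$ have energy at least $\gamma_c$.
Therefore $f+\gamma_c\ge\theta\ge f+\gamma_c$, that is, $f=\kappa_c$.
By \eqref{eq:ranges}, every non-zero energy exceeds $r$ while $f\le2r$.
So exactly one of the common options has non-zero energy, and this energy is $\kappa_c$.
Again by \eqref{eq:ranges}, that option is a key for $c$.
Its group supports $c$ before and after the move, which proves the claim.

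Associate with each selection the assignment $z$ in which $z_i=1$ if and only if $\ell_i>2d_i^-$.
If $D_i$ supports a clause, then $z_i$ satisfies that clause.
Thus the assignments along the path all satisfy $\varphi$.
They begin with $x$ and end with $y$, and each move changes at most one variable.
Deleting consecutive repetitions gives the required flip path.

\medskip\noindent\textbf{Making the instance spread.}
We have $|D_i|=4d_i+3$ for $i\ge1$ and $|D_0|=2L+4$, so $2p+2\le|R|=O(|\varphi|)$.
Adding a group that consists of one option of weight zero decreases $|R|-2p$ by one; do so until $|R|=2p+2$.
Now number the groups $1,\dots,p$ and let $Z=w(R)+2\beta+2$.
Add $jZ$ to every weight in group $j$, and add $Z(1+\dots+p)$ to both $\alpha$ and $\beta$.
These changes affect neither the selection paths nor $\Delta$, and the first two conditions of a spread instance now hold.
Since some group has at least two options, the new total weight is at least $Z(1+\dots+p)+Z$, which exceeds the new $\beta$.
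All numbers remain polynomially bounded, so (a) holds as well.
\end{proof}

Next, we make two agents enforce the constraint $\alpha\le w(S)\le\beta$.
We use six goods that cannot be moved, in the spirit of the frozen allocation of \citet[Thm.~3.1]{Igarashi24}; a link between interval constraints and EF1 was drawn earlier by \citet{Frank26}.
For later use, the lemma also covers \emph{transfers}, in which an agent hands over one good and receives nothing.

\begin{lemma}\label{lem:window}
Let $w\colon R\to\mathbb Z_{>0}$ be a weight function on a non-empty finite set, let $W=w(R)$, and let $0\le\alpha\le\beta\le W$ be integers.
Consider two agents, the goods in $R$, and six further goods called \emph{anchors}, with the following utilities:
\begin{center}
\begin{tabular}{c|ccc}
 & $g\in R$ & $a_1,a_2,a_3,a_4$ & $b_1,b_2$ \\ \hline
$u_1$ & $2w(g)$ & $20W$ & $78W+4\alpha$ \\
$u_2$ & $2w(g)$ & $20W$ & $29W+2\beta$
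\end{tabular}
\end{center}
For $S\subseteq R$, let $\cA(S)=\bigl(S\cup\{a_1,\dots,a_4\},\,(R\setminus S)\cup\{b_1,b_2\}\bigr)$.
Then $\cA(S)$ is EF1 if and only if $\alpha\le w(S)\le\beta$.
Moreover, no exchange or transfer that moves an anchor leads from $\cA(S)$ to an EF1 allocation.
\end{lemma}

\begin{proof}
Write $\cA(S)=(A_1,A_2)$.
For both agents, $a_1$ is a most valuable good of $A_1$, and $b_1$ is a most valuable good of $A_2$.
The first assertion follows from
\begin{equation}\label{eq:slack}
\begin{aligned}
u_1(A_1)-u_1(A_2\setminus\{b_1\})&=\bigl(80W+2w(S)\bigr)-\bigl(80W+4\alpha-2w(S)\bigr)=4(w(S)-\alpha),\\
u_2(A_2)-u_2(A_1\setminus\{a_1\})&=\bigl(60W+4\beta-2w(S)\bigr)-\bigl(60W+2w(S)\bigr)=4(\beta-w(S)).
\end{aligned}
\end{equation}

Suppose that an operation moves $b_1$ or $b_2$.
Agent~$2$ is left with utility at most $31W+20W+2W=53W$.
Agent~$1$ now holds the moved anchor and at least three of the $a_i$, so her bundle is worth at least $60W$ to agent~$2$ after any one good is removed.
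Suppose instead that the operation moves some $a_i$ but neither $b_1$ nor $b_2$.
Agent~$1$ is left with utility at most $62W$, while agent~$2$'s bundle is worth at least $78W$ to her after any one good is removed.
In both cases EF1 fails.
\end{proof}

The two lemmas yield our main theorem.

\begin{theorem}\label{thm:two}
\textsc{EF1 Reachability} is strongly PSPACE-complete for $n=2$ agents.
This holds even if the two bundles have the same size, the agents have the same ordinal preferences over the goods, and their utilities agree on all but two goods.
\end{theorem}

\begin{proof}
Given an instance $(\varphi,x,y)$ of the problem in Theorem~\ref{thm:sat}, apply Lemma~\ref{lem:selection} and then Lemma~\ref{lem:window}.
Take $\cA(S_x)$ and $\cA(S_y)$ as the initial and target allocations.
Both are EF1, and all utilities are polynomially bounded.
Since $|R|=2p+2$, each agent holds $p+4$ goods.
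The utilities differ only on $b_1$ and $b_2$, which both agents rank jointly first.

A selection path becomes an EF1 exchange path under the map $S\mapsto\cA(S)$.
Conversely, let $S$ be a feasible selection, and consider an exchange from $\cA(S)$ to an EF1 allocation.
By Lemma~\ref{lem:window}, the result is $\cA(S')$, where $S'$ arises from $S$ by replacing one element and $\alpha\le w(S')\le\beta$.
The weights of the two exchanged options differ by at most $\Delta$.
Because the instance is spread, they belong to the same group, so $S'$ is a feasible selection obtained by a move.
By induction, the EF1 exchange paths starting at $\cA(S_x)$ are exactly the images of the selection paths starting at $S_x$.
Parts (b) and (c) of Lemma~\ref{lem:selection} complete the reduction.
\end{proof}

We now consider the length of EF1 exchange paths.
With two agents there are at most $2^m$ allocations, so a shortest path has length less than $2^m$.
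Since our reduction uses only linearly many goods, it shows that this bound is tight up to the constant in the exponent.

\begin{theorem}\label{thm:length}
There are instances with two agents, an arbitrarily large number $m$ of goods, and utilities bounded by a polynomial in $m$, in which two EF1 allocations are joined by an EF1 exchange path but every such path has length $2^{\Omega(m)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:selection} and the proof of Theorem~\ref{thm:two}, it suffices to give, for each $h\ge1$, a 3-CNF formula of size $O(h)$ with two satisfying assignments whose flip distance is finite and at least $2^h$.
We use the familiar doubling idea; the formulas of \citet[Lemma~3.7]{Gopalan09} serve a similar purpose but have quadratically many clauses.

Take counters $t_1,\dots,t_h\in\{0,\dots,6\}$, subject to the following conditions for $j\ge2$:
\[
t_j\in\{1,5\}\implies t_{j-1}=0,\qquad\qquad t_j=3\implies t_{j-1}=6 .
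\]
Represent $t_j$ as the sum of Boolean variables $z_{j,1}\ge\dots\ge z_{j,6}$, where the inequalities are enforced by five clauses of size two.
For $1\le s\le5$, the statement $t_j=s$ reads $z_{j,s}\wedge\neg z_{j,s+1}$.
The statements $t_{j-1}=0$ and $t_{j-1}=6$ read $\neg z_{j-1,1}$ and $z_{j-1,6}$.
The conditions thus take three clauses of size three for each $j$, and a flip changes one counter by one.

We show by induction that there is a flip path $P_j$ that changes only $t_1,\dots,t_j$ and takes them from $(0,\dots,0)$ to $(0,\dots,0,6)$, provided that $t_{j+1}$ is even or $j=h$.
This is clear for $j=1$.
For $j\ge2$, raise $t_j$ to $2$, follow $P_{j-1}$, raise $t_j$ to $4$, follow $P_{j-1}$ backwards, and raise $t_j$ to $6$.

On the other hand, whenever a counter $t_j$ with $j\ge2$ travels between $0$ and $6$, it visits $1,3,5$ in this order or the reverse order.
During this time, $t_{j-1}$ travels between $0$ and $6$ at least twice.
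Hence every flip path between the endpoints of $P_h$ has length at least $6\cdot2^{h-1}$.
\end{proof}

\section{Three or More Agents}\label{sec:more}

In this section, we treat larger numbers of agents, one class of utility functions at a time.

\subsection{General Utilities}

Theorem~\ref{thm:two} extends to any fixed number of agents with bundles of equal size.
This is the setting in which \citet[Thm.~4.1]{Frank26} proved NP-hardness.

\begin{theorem}\label{thm:balanced}
For each fixed $n\ge3$, \textsc{EF1 Reachability} is strongly PSPACE-complete, even if all bundles have the same size.
\end{theorem}

\begin{proof}
Extend the instance in the proof of Theorem~\ref{thm:two} by $n-2$ agents who value every good at zero.
Each of them holds $p+4$ new goods that are worthless to everyone, and holds the same ones in the initial and target allocations.
Every EF1 exchange path of the two-agent instance remains valid.

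Suppose that agents $1$ and $2$ hold the bundles of $\cA(S)$ for a feasible selection $S$, and that one of them makes an exchange with a new agent.
She loses utility at least $2(2\Delta+2)$, and the bundle of the other original agent is unchanged.
Both quantities in \eqref{eq:slack} are at most $4\Delta$, so EF1 fails.
Hence the new agents can only make exchanges among themselves, and omitting these exchanges gives an EF1 exchange path of the two-agent instance.
\end{proof}

\subsection{Binary Utilities}

For binary utilities, the complexity does depend on whether the number of agents is fixed.
The algorithm below groups the goods by type, as \citet{Yuen25} did for the problem of reforming an unfair allocation.

\begin{proposition}\label{prop:binary}
For binary utilities, \textsc{EF1 Reachability} is in P for each fixed $n$, and is PSPACE-complete when $n$ is part of the input.
\end{proposition}

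\begin{proof}
The \emph{type} of a good $g$ is $(u_1(g),\dots,u_n(g))$, and the \emph{profile} of an allocation records how many goods of each type each agent holds.
The profile determines whether the allocation is EF1 and which profiles can be reached by one exchange.
Two allocations with the same profile are joined by exchanges of goods of equal type.
Indeed, if a misplaced good should go to agent~$j$, then $j$ holds a misplaced good of the same type, and exchanging the two reduces the number of misplaced goods.
It therefore suffices to search a graph on the at most $(m+1)^{n2^n}$ EF1 profiles, which takes polynomial time for fixed $n$.

For hardness, we use the following PSPACE-complete problem \citep{Kaminski12}: given two independent sets of size $s$ in a graph $(V,E)$, decide whether one can be turned into the other by replacing one vertex at a time while preserving independence.
Let $V$ be the set of goods.
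Agent~$1$ holds $s$ goods, and $|V|-s$ other agents hold one good each; all of these agents value every good at zero.
For each edge, add an agent with an empty bundle who values its two endpoints at $1$ and all other goods at $0$.
An allocation with this size vector is EF1 if and only if $A_1$ is independent.
Exchanges involving agent~$1$ are precisely the replacements of one vertex of $A_1$, and the other exchanges permute the remaining goods freely.
Thus two EF1 allocations are joined by an EF1 exchange path exactly when the corresponding independent sets can be turned into each other.
\end{proof}

\subsection{Identical Utilities}

Two agents with identical utilities can reach any EF1 allocation from any other with the same size vector \citep[Thm.~3.3]{Igarashi24}.
A third agent makes the problem PSPACE-complete, with a large gap.
To obtain the gap, we give this agent many goods of small value, a device also used by \citet[Thm.~3.4]{Manurangsi26}.

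\begin{theorem}\label{thm:identical}
For each fixed $n\ge3$, \textsc{EF1 Reachability} is strongly PSPACE-complete for identical utilities.
Moreover, for each fixed $\varepsilon\in(0,1)$, given identical utilities in unary and two EF1 allocations with the same size vector, it is PSPACE-hard to distinguish between the following cases:
\begin{itemize}
\item an EF1 exchange path joins the two allocations;
\item no EF$\lfloor m^{1-\varepsilon}\rfloor$ exchange path joins them.
\end{itemize}
\end{theorem}

\begin{proof}
Take the spread instance of Lemma~\ref{lem:selection}, let $W=w(R)$, and let $k$ be a positive integer to be chosen later.
The goods are the options in $R$, three anchors $a,b_1,b_2$, and $(n-2)(8kW+1)$ \emph{unit goods}, with the following utilities:
\begin{center}
\begin{tabular}{c|ccccc}
 & $g\in R$ & $a$ & $b_1$ & $b_2$ & unit good \\ \hline
$u$ & $k\,w(g)$ & $k(8W-\alpha)$ & $4kW$ & $k(3W+\beta)$ & $1$
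\end{tabular}
\end{center}
An allocation \emph{represents} a feasible selection $S$ if $A_1=S\cup\{a\}$, $A_2=(R\setminus S)\cup\{b_1,b_2\}$, and every other agent holds $8kW+1$ unit goods.
In this case,
\begin{equation}\label{eq:identical}
u(A_1)=8kW+k(w(S)-\alpha),\qquad u(A_2)=8kW+k(\beta-w(S)).
\end{equation}
Every bundle is then worth at least $8kW$.
Since $\Delta\le W$, every bundle is worth at most $8kW$ without its best good.
So the allocation is EF1.
Let the initial and target allocations represent $S_x$ and $S_y$, with the unit goods distributed in the same way.
A selection path from $S_x$ to $S_y$ gives an EF1 exchange path between them.

Conversely, suppose that an exchange leads from an allocation representing $S$ to an EF$k$ allocation.
We claim that the new allocation represents either $S$ or a feasible selection one move away from $S$.
Agent~$3$ still holds $8kW+1$ goods, each worth at least~$1$.
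By EF$k$, agents $1$ and $2$ must therefore each have utility at least $8kW-k+1$.
There are three cases.
\begin{itemize}
\item \textbf{Case 1: Neither agent $1$ nor agent $2$ takes part.}
The new allocation represents $S$.
\item \textbf{Case 2: Exactly one of them takes part.}
She gives up a good worth at least $k(\Delta+2)$ for a unit good.
By \eqref{eq:identical}, her utility drops to at most $8kW-2k+1$, a contradiction.
\item \textbf{Case 3: Both take part.}
Their new utilities are multiples of $k$, and hence at least $8kW$.
They sum to $16kW+k\Delta$, so each lies in $[8kW,\,8kW+k\Delta]$, as it did before the exchange.
The values of the exchanged goods thus differ by at most $k\Delta\le kW$.
Now $a$ is worth at least $7kW$, each $b_i$ is worth between $3kW$ and $4kW$, and each option is worth at most $kW$.
Hence no anchor is exchanged.
As the instance is spread, the two goods are options of the same group, and the resulting selection is feasible by the formulas in \eqref{eq:identical}.
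\end{itemize}
This proves the claim.
An EF$k$ exchange path between the two allocations therefore yields a selection path from $S_x$ to $S_y$.

Taking $k=1$ proves the first assertion.
For the second, let $m_0=|R|+3+(n-2)(8W+1)$ and $k=m_0^{\lceil1/\varepsilon\rceil}$.
Since $W$ is polynomially bounded, so are the number of goods and the utilities.
Finally, $m\le km_0$ gives $m^{1-\varepsilon}\le k^{1-\varepsilon}m_0\le k$, so every EF$\lfloor m^{1-\varepsilon}\rfloor$ exchange path is an EF$k$ exchange path.
\end{proof}

\section{Conclusion and Future Work}

We have shown that EF1 reachability attains its full complexity with the fewest agents for which it is not trivial: two agents for general utilities, and three for identical utilities.
Neither result needs large numbers, and two agents may require exponentially many exchanges.

Several questions remain.
For two agents, we do not know whether a gap result like Theorem~\ref{thm:identical} holds, even for EF1 versus EF2.
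Our two agents disagree on the values of two goods, which leaves open the case in which they disagree on only one.
Lastly, our reduction for transfers without exchanges uses exponentially large numbers, and the complexity of that problem with unary utilities is not settled here.

\appendix

\section{Transfers}\label{app:transfers}

An \emph{EF1 transfer path} is a sequence of EF1 allocations in which every step is a transfer.
In an \emph{EF1 exchange-and-transfer path}, every step is an exchange or a transfer.
For identical utilities, \citet{Frank26} showed that a path of the second kind joins any two EF1 allocations.
Disagreement on two goods is again enough for hardness.

\begin{theorem}
For two agents, deciding whether an EF1 exchange-and-transfer path joins two given EF1 allocations is strongly PSPACE-complete, even if the utilities agree on all but two goods.
\end{theorem}

\begin{proof}
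Use the instance in the proof of Theorem~\ref{thm:two}, and let $S$ be a feasible selection.
Transferring an option changes $w(S)$ by more than $\Delta$.
By Lemma~\ref{lem:window}, neither this nor transferring an anchor leads from $\cA(S)$ to an EF1 allocation.
So only exchanges can be used, and the same proof applies.
\end{proof}

Transfers alone require a different construction, because a good can now only switch sides and the groups of Lemma~\ref{lem:selection} have no counterpart.
The underlying numerical problem is \textsc{Subset Sum Reconfiguration}.
Its input consists of a set of items with positive integer weights written in binary (not necessarily distinct), integers $0\le\alpha\le\beta$, and two \emph{feasible} sets of items, meaning sets whose weight lies in $[\alpha,\beta]$.
The question is whether one set can be turned into the other by adding or deleting one item at a time while preserving feasibility.

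\begin{theorem}\label{thm:ssr}
\textsc{Subset Sum Reconfiguration} is PSPACE-complete.
\end{theorem}

The proof is given in Appendix~\ref{app:ssr}.
In \textsc{Knapsack Reconfiguration}, the upper bound applies to the weights of the items and the lower bound to their values.
Setting values equal to weights shows that this problem is PSPACE-complete too, which answers the question of \citet{Cardinal20}.
For fair division, we obtain the following.

\begin{theorem}
For two agents, deciding whether an EF1 transfer path joins two given EF1 allocations is PSPACE-complete, even if the utilities agree on all but two goods.
\end{theorem}

\begin{proof}
Take an instance of \textsc{Subset Sum Reconfiguration} with item set $R$ and feasible sets $S$ and $S'$.
Replace $\beta$ by $\min\{\beta,w(R)\}$, which does not affect feasibility, and apply Lemma~\ref{lem:window}.
The EF1 transfer paths from $\cA(S)$ to $\cA(S')$ correspond exactly to the sequences of additions and deletions that lead from $S$ to $S'$ through feasible sets.
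\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:ssr}}{Theorem A.2}}\label{app:ssr}

We reduce from the problem in Theorem~\ref{thm:sat} in three stages.
In the final instance, the numbers of selected heavy items of each kind form the digits of one long integer.
When a digit changes, we will be able to inspect all more significant digits, but only to compare the less significant ones with thresholds.
The first stage shows that such lopsided access suffices for PSPACE-hardness.

A \emph{guarded system} consists of positive integers $v$ and $Q$, written in unary, and a Boolean circuit.
Given $j\in\{0,\dots,v\}$, a prefix $\pi\in\{0,\dots,Q\}^j$, and $s\in\{0,\dots,Q-1\}$, the circuit returns a possibly empty integer interval $I(\pi,s)\subseteq\{0,\dots,Q\}$.
A \emph{word} is a vector $\sigma=(\sigma_0,\dots,\sigma_v)\in\{0,\dots,Q\}^{v+1}$, and we put $\sigma_{v+1}=0$.
A \emph{step} changes one entry $\sigma_j$ from $s$ to $s+1$ or back.
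It is \emph{legal} if
\[
\sigma_{j+1}\notin I\bigl((\sigma_0,\dots,\sigma_{j-1}),s\bigr).
\]

\begin{lemma}\label{lem:guarded}
Given a guarded system and two words, it is PSPACE-hard to decide whether a sequence of legal steps joins them.
\end{lemma}

\begin{proof}
Let $\varphi$ be a 3-CNF formula with $v$ variables, and put $P=6v$ and $Q=2P+1$.
We call $\sigma_0$ the \emph{pointer}.
Each position $j\in\{1,\dots,v\}$ has a \emph{bit} $z_j$, which is $1$ if and only if $\sigma_j>P$, and a \emph{height} $\eta_j=\min\{\sigma_j,Q-\sigma_j\}$.
Let $z^*$ be the assignment $z$ with variable $\sigma_0$ flipped if $1\le\sigma_0\le v$, and let $z^*=z$ otherwise.

A step between $s$ and $s+1$ at a position $j\ge1$ has \emph{height} $h=\min\{s,2P-s\}$.
If $h<P$, it changes $\eta_j$ between $h$ and $h+1$ and preserves $z_j$.
If $h=P$, it flips $z_j$ and preserves $\eta_j=P$.

A step of the pointer is declared legal if $\eta_1=0$, that is, if $\sigma_1\notin[1,Q-1]$.
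A step of height~$h$ at a position $j\ge1$ is declared legal if all of the following hold.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item If $j\ge2$, then $\eta_{j-1}\in\{h,h+1\}$.
\item If $h=P$, then $\sigma_0=j$.
\item If $j=v$ and $h=3v$, then both $z$ and $z^*$ satisfy $\varphi$.
\item If $j<v$, then $\sigma_{j+1}\notin I_h$, where
\[
I_h=\begin{cases}
[0,\,h-1]&\text{if }h\equiv0\pmod 3,\\
[Q-h+1,\,Q]&\text{if }h\equiv1\pmod 3,\\
[h+2,\,Q-h-2]&\text{if }h\equiv2\pmod 3.
\end{cases}
\]
\end{enumerate}
Rules (R1)--(R3) depend only on the prefix and on $s$.
Hence these rules define a guarded system: the interval is $[0,Q]$ if one of (R1)--(R3) fails, and otherwise it is $I_h$ for $j<v$ and empty for $j=v$.
Rule (R4) can be read as follows.
If $h\equiv b\pmod3$ with $b\in\{0,1\}$, it forbids the step exactly when $z_{j+1}=b$ and $\eta_{j+1}<h$.
If $h\equiv2\pmod3$, it forbids the step exactly when $\eta_{j+1}\ge h+2$.
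In particular, (R4) holds whenever $\eta_{j+1}\in\{h,h+1\}$.

Represent a satisfying assignment $x$ by the word $(0,Qx_1,\dots,Qx_v)$.
Suppose that flipping variable $i$ in $x$ gives another satisfying assignment.
Move the pointer to $i$.
For $h=0,\dots,P-1$, raise all heights from $h$ to $h+1$, one position at a time.
Flip $z_i$, lower the heights to $0$ in the same round-by-round manner, and return the pointer to $0$.
All of these steps are legal.
So a flip path yields a sequence of legal steps.

Conversely, consider a sequence of legal steps from the word of a satisfying assignment.
We first claim that $|\eta_j-\eta_{j+1}|\le3$ at all times for $1\le j<v$.
The difference is at most $1$ initially and, by (R1), immediately after each step at position $j+1$.
Suppose that position $j+1$ then stays put, with height $t$ and bit $b$.
To reach height $t+4$, position $j$ would have to take steps of heights $t+1$, $t+2$, and $t+3$.
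One of these heights is congruent to $b$ modulo~$3$, and (R4) forbids that step.
To reach height $t-4$, it would have to take steps of heights $t-2$, $t-3$, and $t-4$.
One of these is congruent to $2$, and (R4) again forbids the step.
This proves the claim, so any two heights always differ by at most $3(v-1)$.

We now show by induction that $z$ always satisfies $\varphi$, and that $z^*$ does so whenever $\eta_v>3v$.
This holds initially.
When the pointer moves, $z$ is unchanged and $\eta_v\le3(v-1)$, because $\eta_1=0$.
When a bit $z_j$ is flipped, we have $\eta_j=6v$ and hence $\eta_v>3v$.
By (R2), the step then interchanges the satisfying assignments $z$ and $z^*$.
Every other step preserves both $z$ and $z^*$, and a step that raises $\eta_v$ from $3v$ to $3v+1$ is subject to (R3).
This completes the induction.
The successive values of $z$ therefore form a flip path, and the lemma follows from Theorem~\ref{thm:sat}.
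\end{proof}

In the second stage, we replace the guards by a single set of integers.
Fix a guarded system.
If $I(\pi,s)=[a,b]$ is non-empty, let $\lo(\pi,s)=a-1$ and $\hi(\pi,s)=b+1$.
If it is empty, let $\lo(\pi,s)=Q$ and $\hi(\pi,s)=Q+1$.
Then $\hi(\pi,s)\ge1$, and a step is legal if and only if $\sigma_{j+1}\le\lo(\pi,s)$ or $\sigma_{j+1}\ge\hi(\pi,s)$.

Let $C=3Q+2$, $\omega=C+1$, and $\Gamma=C+2$.
We identify each integer in $[0,\Gamma^{v+3})$ with its string of $v+3$ digits in base $\Gamma$, indexed by $0,\dots,v+2$ from the most significant one.
Shorter strings are padded with zeros on the right.
A \emph{state} is a vector $\rho\in\{0,\dots,C\}^{v+1}$.
We put $\rho_{v+1}=\rho_{v+2}=0$, so that the state is identified with the integer
\[
\val(\rho)=\sum_{j=0}^v\rho_j\delta_j,\qquad\text{where }\delta_j=\Gamma^{v+2-j}.
\]
For a word or prefix $\pi$, let $\widehat\pi$ be obtained by replacing each entry $s$ with $3s+1$.
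For each $j\in\{0,\dots,v\}$ and $\pi\in\{0,\dots,Q\}^j$, the following integers are \emph{markers of index $j$}:
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item $(\widehat\pi,\,d,\,\omega)$, for $0\le d\le C$ with $d\not\equiv2\pmod3$;
\item $(\widehat\pi,\,3s+2,\,3\lo(\pi,s)+1,\,\omega)$, for $0\le s<Q$ with $\lo(\pi,s)\ge0$;
\item $(\widehat\pi,\,3s+3,\,3\hi(\pi,s),\,\omega)$, for $0\le s<Q$ with $\hi(\pi,s)\le Q$.
\end{enumerate}
Whether an integer is a marker can be tested in polynomial time, since for each $j$ its digits determine $\pi$ and $d$ or $s$.
A \emph{jump} changes one entry of a state by one, subject to the condition that a marker lies in the closed interval between the values of the two states.

\begin{lemma}\label{lem:markers}
Two words $\sigma$ and $\tau$ are joined by legal steps if and only if the states $\widehat\sigma$ and $\widehat\tau$ are joined by jumps.
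\end{lemma}

\begin{proof}
Consider changing $\rho_i$ between $d$ and $d+1$.
Integers are ordered lexicographically by their digits.
So a marker $\mu$ permits this change if and only if $\mu_{<i}=\rho_{<i}$ and one of the following holds, where suffixes are compared lexicographically:
\[
\text{(A) }\ \mu_i=d\text{ and }\mu_{>i}\ge\rho_{>i};\qquad\qquad
\text{(B) }\ \mu_i=d+1\text{ and }\mu_{>i}\le\rho_{>i}.
\]

Suppose that a legal step takes $\sigma_j$ from $s$ to $s+1$, and let $\pi=\sigma_{<j}$.
Starting from $\rho=\widehat\sigma$, we raise $\rho_j$ from $3s+1$ to $3s+4$ in three jumps.
The first and third are permitted through (A) by the markers (M1) with $d=3s+1$ and $d=3s+3$.
For the second, if $\sigma_{j+1}\le\lo(\pi,s)$, then $\rho_{j+1}\le3\lo(\pi,s)+1$ and $\rho_{j+2}<\omega$, so the marker (M2) satisfies (A).
Otherwise $\sigma_{j+1}\ge\hi(\pi,s)\ge1$.
Then $j<v$ and $\rho_{j+1}>3\hi(\pi,s)$, so the marker (M3) satisfies (B).
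As jumps are reversible, this proves one direction.

For the other, map each state $\rho$ to the word with entries $\lfloor\rho_i/3\rfloor$; this sends $\widehat\sigma$ to $\sigma$.
A jump changes the word only if $d=3s+2$ for some $s$.
We show that the resulting step is legal.
Let $\mu$ be a marker of index $j$ that permits the jump.
We have three facts.
First, $\mu_i\not\equiv1\pmod3$.
Second, none of $\mu_0,\dots,\mu_i$ equals $\omega$.
Third, if $\mu_i\equiv0\pmod3$, then (B) holds, and so $\mu_{i+1}\ne\omega$.

The first fact gives $i\ge j$.
By the second, either $i=j$, or $i=j+1$ and $\mu$ has the form (M2) or (M3).
The case $i=j+1$ is excluded for (M2) by the first fact and for (M3) by the third.
So $i=j$, and the first and third facts together exclude (M1).
Thus $\rho_{<j}=\widehat\pi$, and $\mu$ is the marker (M2) or (M3) for this $\pi$ and this $s$.
For (M2), condition (A) gives $\lfloor\rho_{j+1}/3\rfloor\le\lo(\pi,s)$.
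For (M3), condition (B) gives $\lfloor\rho_{j+1}/3\rfloor\ge\hi(\pi,s)$.
In either case the step is legal.
\end{proof}

There are exponentially many markers, but they can be described as subset sums of a short list.
This is the standard digit encoding of linear equations, which goes back to \citet{Karp72}.
Let $U$ be the smallest power of two with $U\ge\Gamma^{v+3}$.

\begin{lemma}\label{lem:encode}
One can compute in polynomial time a set $F$ of items with positive integer weights and an integer $T\ge0$ such that an integer $\mu\in[0,U)$ is a marker if and only if some subset of $F$ has weight $T+\mu$.
\end{lemma}

\begin{proof}
Build a polynomial-size circuit of NAND gates that takes the $\log_2U$ binary digits $y_0,y_1,\dots$ of an integer and tests whether it is a marker.
For each gate with inputs $y',y''$ and output $y$, introduce a new variable $\tilde y$ and the equation $y'+y''+2y+\tilde y=3$.
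Over $\{0,1\}$, this equation can be solved for $\tilde y$ exactly when $y$ is the NAND of $y'$ and $y''$.
Add an equation setting the output of the circuit to $1$.

Number the equations $e=0,1,\dots$, and let $c_{e,y}$ and $c_e$ denote the coefficient of $y$ and the right-hand side in equation $e$.
For each variable $y$, create an item of weight $U\sum_ec_{e,y}6^e$, increased by $2^i$ if $y$ is the input $y_i$.
Let $T=U\sum_ec_e6^e$.
Subsets of items correspond to $0/1$ values of the variables, and every left-hand side lies between $0$ and $5$.
Hence a subset has weight $T+\mu$ with $0\le\mu<U$ if and only if $\sum_i2^iy_i=\mu$ and all equations hold.
\end{proof}

In the last stage, we realize jumps by items whose weight is nearly $\beta-\alpha$.
Items of at most half this weight can be rearranged greedily; a separation into large and small items also underlies the approximation scheme of \citet{Ito14}.

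\begin{proof}[Proof of Theorem~\ref{thm:ssr}]
Take a guarded system with words $\sigma$ and $\tau$, and let $F$ and $T$ be as in Lemma~\ref{lem:encode}.
Put $Y=w(F)+T+U$ and $H=C(v+1)$.
The items are
\begin{itemize}
\item for each $j\in\{0,\dots,v\}$, a list of $C$ \emph{heavy} items of \emph{kind} $j$, each of weight $2Y-\delta_j$;
\item the \emph{light} items, namely those in $F$ and $2H+1$ \emph{ballast} items of weight $Y$.
\end{itemize}
Set $\alpha=2HY+T$ and $\beta=\alpha+2Y$.
The \emph{state} of a set $S$ of items is the vector $\rho$ that counts its heavy items of each kind; write $|\rho|=\sum_j\rho_j$.
If $S$ contains $c$ ballast items, then
\begin{equation}\label{eq:sum}
w(S)-\alpha=JY+w(S\cap F)-T-\val(\rho),\qquad\text{where }J=2|\rho|+c-2H .
\end{equation}
Call $S$ \emph{tidy} if it contains the first $\rho_j$ items of kind $j$ for every $j$.
For a state $\rho$, let $S(\rho)$ be a tidy set with this state, with no items from $F$, and with $2(H-|\rho|)+1$ ballast items.
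Its weight is $\alpha+Y-T-\val(\rho)$, so it is feasible.
The initial and target sets are $S(\widehat\sigma)$ and $S(\widehat\tau)$.
The construction takes polynomial time.

We first note that any two feasible sets $S$ and $S'$ with the same heavy items are joined through feasible sets.
While neither contains the other, add an item of $S'\setminus S$ to $S$ if $w(S)\le\alpha+Y$, and delete an item of $S\setminus S'$ otherwise.
This preserves feasibility because light items weigh at most~$Y$.
Once one set contains the other, the remaining changes move the weight monotonically to $w(S')$.

Next, let $S$ be a set with state $\rho$, let $g\notin S$ be a heavy item of kind $j$, and let $\rho'$ be the state of $S\cup\{g\}$.
Both $S$ and $S\cup\{g\}$ are feasible if and only if $0\le w(S)-\alpha\le\delta_j$.
By \eqref{eq:sum}, this is equivalent to
\begin{equation}\label{eq:jump}
\val(\rho)\le JY+w(S\cap F)-T\le\val(\rho').
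\end{equation}
The outer terms lie in $[0,U)$, whereas the middle term is at least $U$ if $J\ge1$ and negative if $J\le-1$.
So \eqref{eq:jump} forces $J=0$.
By Lemma~\ref{lem:encode}, $w(S\cap F)-T$ is then a marker, and $\rho$ and $\rho'$ are joined by a jump.
Since light items do not affect the state, every reconfiguration from $S(\widehat\sigma)$ to $S(\widehat\tau)$ yields a sequence of jumps from $\widehat\sigma$ to $\widehat\tau$.

Conversely, suppose that a marker $\mu$ permits a jump from $\rho$ to the state $\rho'$ obtained by increasing $\rho_j$.
Choose a tidy set $S$ with state $\rho$, with $2(H-|\rho|)$ ballast items, and with $w(S\cap F)=T+\mu$.
Then \eqref{eq:jump} holds, so $S$ is feasible, and adding the next item of kind $j$ gives a feasible tidy set with state $\rho'$.
All feasible tidy sets with a given state have the same heavy items and are therefore joined to each other.
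Hence every sequence of jumps from $\widehat\sigma$ to $\widehat\tau$ yields a reconfiguration from $S(\widehat\sigma)$ to $S(\widehat\tau)$.
The theorem now follows from Lemmas~\ref{lem:guarded} and~\ref{lem:markers}.
\end{proof}

\end{document}
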